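\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}_2^{\R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\oH}{\overline{\mathrm{H}}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Ctwo}{\mathrm{C}_2}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\hsf}{\mathsf{h}}
\newcommand{\sma}{\wedge}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
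\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{$\R$-motivic $v_n$-self-maps of periodicity $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 1$ we construct a finite $\R$-motivic spectrum of type $(n,n)$ with a $v_{(n,\nil)}$-self-map of periodicity $1$, in the bidegree $(2^{n+1}-2,\,2^n-1)$ of $v_n$. The cohomology of its cofiber is free over the subalgebra $\cA^\R(n)$ of the $\R$-motivic Steenrod algebra. The case $n=1$ is due to Bhattacharya, Guillou and Li. We then determine, at all positive heights, exactly which types, periodicities and bidegrees occur among the periodic self-maps of finite $\R$-motivic spectra. In particular, no such spectrum of type $(n+1,n)$ has a $v_{(n+1,n)}$-self-map, although every finite $\Ctwo$-spectrum of that type has one.
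\end{abstract}

\maketitle

\section{Introduction}

A $v_n$-self-map of a finite spectrum gives rise to infinite families in the stable stems, and the smaller its periodicity, the denser these families are. The periodicity theorem \cite{HS} supplies such maps, but does not control their periodicity. At the prime $2$, periodicity $1$ is attained at height $1$ on $\Y=\rC(2)\sma\rC(\eta)$ \cite{DM}, and at height $2$ on the spectra $\mathcal Z$ of \cite{BE}. A motivic self-map has a weight as well as a periodicity. This paper determines which values of the two occur over $\R$.

Everything is localized at $2$. An $\R$-motivic spectrum is \emph{finite} if it is a retract of a finite cell complex built from the spheres $S^{s,w}$. Its Betti realization $\beta(X)$ is a $\Ctwo$-spectrum, with underlying spectrum $X^e$ and geometric fixed points $X^\Phi$. Thus $(S^{s,w})^e=S^s$ and $(S^{s,w})^\Phi=S^{s-w}$. A self-map of a classical type $n$ spectrum, $n\geq1$, is a \emph{$v_n$-self-map of periodicity $i\geq 1$} if it induces multiplication by $v_n^i$ in $K(n)$-homology and is nilpotent in all other Morava $K$-theories. We use the terminology of \cite{BGL1}.

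\begin{defn}
A finite $\R$-motivic spectrum $X$ has \emph{type $(n,m)$} if $X^e$ has type $n$ and $X^\Phi$ has type $m$. A map $f\colon\Sigma^{s,w}X\to X$ is then called
\begin{enumerate}[(i)]
\item a \emph{$v_{(n,\nil)}$-self-map of periodicity $i$} if $f^e$ is a $v_n$-self-map of periodicity $i$ and $f^\Phi$ is nilpotent;
\item a \emph{$v_{(\nil,m)}$-self-map of periodicity $j$} if $f^e$ is nilpotent and $f^\Phi$ is a $v_m$-self-map of periodicity $j$;
\item a \emph{$v_{(n,m)}$-self-map of mixed periodicity $(i,j)$} if $f^e$ is a $v_n$-self-map of periodicity $i$ and $f^\Phi$ is a $v_m$-self-map of periodicity $j$.
\end{enumerate}
\end{defn}

By a theorem of Balmer and Sanders \cite{BS}, the type always satisfies $n\leq m+1$.

Bhattacharya, Guillou and Li \cite{BGL1} proved that the type $(1,1)$ spectrum $\rC(\hsf)\sma\rC(\eta)$ has a $v_{(1,\nil)}$-self-map of periodicity $1$ and bidegree $(2,1)$, whose cofiber has type $(2,1)$ and realizes $\cA^\R(1)$. In \cite{BGL2} they realized all $128$ Steenrod module structures on $\cA^\R(1)$ by cofibers of similar maps, and built an $\R$-motivic analogue of $\mathcal Z$. Over $\mathbb C$, Stahn \cite{St} constructed $v_n$-self-maps at odd primes. The exotic $w_n$-periodicities were studied in \cites{An,Gh,Kr}, and Morris \cite{Mo} found a $w_1$-self-map of periodicity $1$. On the equivariant side, the examples of \cites{BC,BHZ} were followed by the periodicity theorem of Burklund, Hausmann, Levy and Meier \cite{BHLM}, which produces self-maps up to an unspecified power.

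Our first two results extend the main theorems of \cite{BGL1} to every height.

\begin{thm}\label{main}
For every $n\geq1$ there is a finite $\R$-motivic spectrum $\Y_n$ of type $(n,n)$ with a $v_{(n,\nil)}$-self-map
\[ v\colon \Sigma^{2^{n+1}-2,\,2^n-1}\Y_n\longrightarrow \Y_n \]
of periodicity $1$.
\end{thm}

\begin{cor}
The $\Ctwo$-spectrum $\beta(\Y_n)$ has a $v_{(n,\nil)}$-self-map of periodicity $1$ and degree $(2^n-1)(1+\sigma)$, where $\sigma$ is the sign representation.
\end{cor}

\begin{thm}\label{cofiber}
The cofiber $\rC(v)$ has type $(n+1,n)$, and $\rH^{*,*}(\rC(v))$ is a free $\cA^\R(n)$-module. The cohomology of $\Y_n$ is free over $\bM=\F[\tau,\rho]$, and $v$ induces zero on it.
\end{thm}

The weight in Theorem~\ref{main} is the largest possible. This is part of the following complete list, in which no passage to powers is needed.

\begin{thm}\label{list}
Let $n,m,i,j\geq1$ with $n\leq m+1$. There is a finite $\R$-motivic spectrum of type $(n,m)$ with a self-map of bidegree $(s,w)$ that is
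\begin{enumerate}[(i)]
\item a $v_{(n,\nil)}$-self-map of periodicity $i$, if and only if
\[ n\leq m,\qquad s=i(2^{n+1}-2),\qquad 2w\leq s; \]
\item a $v_{(\nil,m)}$-self-map of periodicity $j$, if and only if
\[ s-w=j(2^{m+1}-2),\qquad 2w\leq s+j; \]
\item a $v_{(n,m)}$-self-map of mixed periodicity $(i,j)$, if and only if
\[ n\leq m,\qquad s=i(2^{n+1}-2),\qquad s-w=j(2^{m+1}-2),\qquad 2w\leq s. \]
\end{enumerate}
\end{thm}

\begin{eg}
A $v_{(n,n)}$-self-map of mixed periodicity $(i,j)$ exists on some finite $\R$-motivic spectrum exactly when $i\leq 2j$. The extreme case of (ii) with $j=1$ is the bidegree $(2^{m+2}-3,\,2^{m+1}-1)$ of $w_m$.
\end{eg}

The condition $n\leq m$ comes from our last result. In \cite{BGL1} it was shown that two particular spectra of type $(1,0)$ have no $v_{(1,0)}$-self-map.

\begin{thm}\label{nonexist}
Let $m\geq0$ and let $X$ be a finite $\R$-motivic spectrum of type $(m+1,m)$. Then $X$ has no self-map $f$ for which $f^e$ is a $v_{m+1}$-self-map.
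\end{thm}

In contrast, every finite $\Ctwo$-spectrum of type $(m+1,m)$ has a $v_{(m+1,m)}$-self-map \cite{BHLM}. Theorem~\ref{nonexist} says that none of these maps is a Betti realization.

\begin{rmk}
Our complexes are large. We do not claim that $\rH^{*,*}(\rC(v))$ has rank one over $\cA^\R(n)$, and we do not decide whether the analogue of $\mathcal Z$ in \cite{BGL2} has a self-map of periodicity $1$. As in \cite{BGL1}, periodicity is measured through Betti realization.
\end{rmk}

\subsection{Outline of our method}
In \cite{BGL1}, the spectrum realizing $\cA^\R(1)$ is split off from a smash power of a small complex by an idempotent of Jeff Smith \cite[Appendix~C]{Rav}. The self-map is then found with the Adams spectral sequence. We also rely on Smith's idempotents, but we make the self-map part of the construction.

Let $L$ be the sphere with the bidegree of $v_n$. It is easy to find a finite complex $B$, with bottom cell $\iota$, and a map $x\colon L\to B$ such that $x=v_n\iota$ in $K(n)$-homology. Let $A=\bS[t]$ be the free associative algebra on $L$, and let $C$ be the cofiber of the $A$-module map
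\[ t\iota-x\colon A\sma L\longrightarrow A\sma B. \]
The $K(n)$-homology of $C$ is the sum of $K(n)_*[t]/(t-v_n)$ and a free $K(n)_*[t]$-module. A Smith idempotent, applied to a tensor power of $C$ over $A$, removes the free part. What remains is a finite spectrum on which $t$ acts as $v_n$.

The main difficulty is special to the real case. Since $L$ has odd weight, the twist map of $L\sma L$ is $\langle-1\rangle\neq1$, and $A$ is not even homotopy commutative. So $C$ has no evident tensor powers, nor any permutations of them. We show that the obstructions can be killed by enlarging $B$ in a way that preserves what we need in motivic cohomology and in the Morava $K$-theories of both realizations.

\subsection*{Organization of the paper}
Section~\ref{sec:free} reviews Smith's idempotents and proves a freeness criterion. Section~\ref{sec:construction} contains the general construction. In Section~\ref{sec:maps} we prove Theorems~\ref{main} and~\ref{cofiber} and the existence half of Theorem~\ref{list}. In Section~\ref{sec:non} we prove the other half and Theorem~\ref{nonexist}.

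\section{Smith's idempotents and a freeness criterion}\label{sec:free}

We write $\bS$ for the $\R$-motivic sphere, $\rH$ for the mod $2$ motivic Eilenberg--Mac~Lane spectrum, and $\rC(f)$ for the cofiber of $f$. We put $K(m)^e_*X=K(m)_*(X^e)$ and $K(m)^\Phi_*X=K(m)_*(X^\Phi)$. The following facts are used throughout.
\begin{itemize}
\item A finite $K(m)$-acyclic spectrum is $K(m-1)$-acyclic \cite{Rav84}.
\item A self-map of a finite spectrum is nilpotent if it is nilpotent in $K(m)$-homology for all $0\leq m<\infty$. Every type $m\geq1$ spectrum has a $v_m$-self-map \cite{HS}.
\item If $X$ is finite and $K(m+1)^e_*X=0$, then $K(m)^\Phi_*X=0$ \cite{BS}.
\item The twist map of $S^{s,w}\sma S^{s,w}$ is $(-1)^s\langle-1\rangle^w$, where $\langle-1\rangle=1+\eta\rho$ squares to $1$. The element $\hsf=1+\langle-1\rangle$ satisfies $\hsf\rho=0$ \cite{Morel}.
\item $\beta(\rH)$ is the Eilenberg--Mac~Lane spectrum of the constant Mackey functor $\F$ \cite{HO}.
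\end{itemize}

\begin{defn}
Let $E$ be $\rH$, $K(m)^e$ or $K(m)^\Phi$. A finite cell complex is \emph{$E$-split} if its $E$-homology is free, of rank equal to the number of cells. Equivalently, every attaching map is zero in $E$-homology.
\end{defn}

Subcomplexes and smash products of split complexes are split.

For $b\geq1$ and $N=\binom{b+1}2$, Smith found an idempotent $e_b\in\Z_{(2)}[\Sigma_N]$ such that, for every $\F$-vector space $V$,
\begin{equation}\label{smith}
e_bV^{\otimes N}\neq0\iff \dim V\geq b.
\end{equation}
See \cite[Appendix~C]{Rav} or \cite[\S6]{KL}. We write $e_bP^{\sma N}$ for the corresponding retract of a smash power. Part (2) of the next lemma is well known \cite[\S6]{KL}.

\begin{lem}\label{smithlem}
\begin{enumerate}
\item If $P$ is an $\R$-motivic cell complex with fewer than $b$ cells, then $e_bP^{\sma N}\simeq0$.
\item If $P$ is a classical finite spectrum and $m\geq1$, then $K(m)_*(e_bP^{\sma N})\neq0$ if and only if $\dim K(m)_*P\geq b$.
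\end{enumerate}
\end{lem}

\begin{proof}
(1) The cell filtration of $P$ induces a finite equivariant filtration of $P^{\sma N}$, so we may assume that $P$ is a wedge of spheres. Permutations then act by monomial matrices with entries $\pm1$ and $\pm\langle-1\rangle$. Hence $e_b$ acts by an idempotent matrix over the local ring $\Z_{(2)}[\langle-1\rangle]$. By \eqref{smith} this matrix vanishes modulo the maximal ideal, so it is zero.

(2) The $E^\infty$-page of the Atiyah--Hirzebruch spectral sequence for $P^{\sma N}$ is the $N$th tensor power of the one for $P$, and $\Sigma_N$ acts by permuting the factors. Apply \eqref{smith}.
\end{proof}

If $\rH^{*,*}(X)$ is $\bM$-free, put $\oH(X)=\rH^{*,*}(X)/(\rho,\tau)$. This is a module over $\overline{\cA}(n)=\cA^\R(n)/(\rho,\tau)$. By \cite{V}, that is the Hopf algebra dual to
\[ \F[\xi_1,\dots,\xi_n]/(\xi_1^{2^n},\dots,\xi_n^2)\otimes\Lambda(\tau_0,\dots,\tau_n). \]
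It contains the normal exterior subalgebra $\Lambda$ on the primitives $Q_0,\dots,Q_n$. Up to doubling of degrees, the quotient $\overline{\cA}(n)/\!\!/\Lambda$ is the classical $\cA(n-1)$.

For $n\geq1$ let $q=2^n$, regard $\bP^q$ as a pointed complex with $q$ cells, and set
\[ T_n=e_q(\bP^q)^{\sma N},\qquad N=\textstyle\binom{q+1}2. \]
By Lemma~\ref{smithlem}(2), $K(m)^e_*T_n\neq0$ for all $m\geq1$. Also $T_n^\Phi$ has type $n$, because the reduced $K(m)$-homology of $\RP^q$ has dimension $q$ for $m\geq n$ and smaller dimension for $m=n-1$.

\begin{prop}\label{free}
Let $X$ be finite with $\bM$-free cohomology. If the $Q_k$-Margolis homology of $\oH(X)$ vanishes for $0\leq k\leq n$, then $\rH^{*,*}(X\sma T_n)$ is a free $\cA^\R(n)$-module.
\end{prop}

\begin{proof}
We use two theorems of Adams and Margolis \cite{AM}. A finite graded $\Lambda$-module is free if its $Q_k$-homologies vanish. A finite graded $\cA(n-1)$-module is free if its $P^s_t$-homologies vanish for $0\leq s<t$ and $s+t\leq n$.

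For degree reasons $\Lambda$ acts trivially on $\oH(T_n)$. As an $\cA(n-1)$-module, $\oH(T_n)$ is $e_qV^{\otimes N}$, where $V=\widetilde H^*(\RP^q)$ has basis $y,\dots,y^q$. Following Smith, we check that this module is free. Fix $s<t$ with $s+t\leq n$. Let $\Gamma$ be the sub-Hopf algebra spanned by the duals $P_t(a)$ of $\xi_t^a$ for $a<2^{s+1}$. Then $P^s_t=P_t(2^s)$, and
\[ P_t(a)y^k=\textstyle\binom ka y^{k+a(2^t-1)}. \]
So $y^{2^s}$ and $y^{2^{s+t}}=P^s_ty^{2^s}$ span a $\Gamma$-submodule of $V$. Extend it to a filtration of $V$ whose other quotients are one-dimensional. On $\gr V$ the operations $P_t(a)$ with $0<a<2^s$ vanish, so $P^s_t$ acts on $(\gr V)^{\otimes N}$ as a derivation. The $P^s_t$-homology of $\gr V$ has dimension $q-2$. By \eqref{smith}, $e_q(\gr V)^{\otimes N}$ is acyclic, and hence so is $e_qV^{\otimes N}$.

It follows that $\oH(X\sma T_n)$ is a sum of shifted copies of
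\[ (\overline{\cA}(n)/\!\!/\Lambda)\otimes\oH(X)\cong\overline{\cA}(n)\otimes_\Lambda\oH(X), \]
which is free because $\oH(X)$ is $\Lambda$-free. Lifting a basis gives a map from a free $\cA^\R(n)$-module to $\rH^{*,*}(X\sma T_n)$. It is a map of finite free $\bM$-modules and an isomorphism modulo $(\rho,\tau)$, so it is an isomorphism.
\end{proof}

\section{A construction of self-maps}\label{sec:construction}

This section is devoted to the following theorem.

\begin{thm}\label{engine}
Let $L=S^{s,w}$ with $s$ even. Let $B$ be a finite cell complex whose first cell is $\iota\colon\bS\to B$, and let $x\colon L\to B$ be a map. There are a finite spectrum $Y$ and a map $f\colon L\sma Y\to Y$ with the following properties.
\begin{enumerate}
\item Let $K$ be $K(m)^e$ or $K(m)^\Phi$, with $m\geq1$. Suppose that $B$ is $K$-split and that $x=\lambda\iota$ in $K_*B$, where $\lambda$ is zero or a positive power of $v_m$. Then $K_*Y\neq0$, and $K_*f$ is multiplication by $\lambda$.
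\item Suppose that $B$ is $\rH$-split and that $x$ is zero in $\rH$-homology. Then $\rH^{*,*}(Y)$ is $\bM$-free and $f$ induces zero on it. If $Q_k$ acts nontrivially on $\oH(\rC(x))$, then the $Q_k$-homology of $\oH(\rC(f))$ vanishes.
\end{enumerate}
\end{thm}

Write $L^k=L^{\sma k}$, and let $\varepsilon=\langle-1\rangle^w$ be the twist map of $L^2$. Put $R=\bS$ if $w$ is even and $R=\rC(\eta)$ if $w$ is odd. In both cases the bottom cell $u\colon\bS\to R$ satisfies $(1-\varepsilon)u=0$. The complex $R$ is split for $\rH$, and for $K(m)^e$ and $K(m)^\Phi$ with $m\geq1$.

\subsection{Bimodules over the free algebra on $L$}
Let $A=\bigvee_{k\geq0}L^k$ be the free $\mathbb E_1$-algebra on $L$, graded with $L$ in degree $1$. A left $A$-module is a spectrum $M$ together with a map $L\sma M\to M$. We work in the monoidal $\infty$-category of graded $A$-bimodules and write $\otimes$ for $\sma_A$. A graded spectrum $P$ gives a bimodule $\ul P=A\sma P$, and there are identifications
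\begin{equation}\label{central}
\ul P\otimes M\simeq M\sma P\simeq M\otimes\ul P,
\end{equation}
natural in $P$ and $M$. For $M=\ul{P'}$ their composite is the twist of $P\sma P'$.

Let $t\colon J\to A$ be the inclusion of the part of positive degree. The tensor power $J^k$ is the part of $A$ in degrees $\geq k$, and it is free on $L^k$ as a left module and as a right module. Since $A$ is a free algebra, there is a cofiber sequence of bimodules $A\sma L^{k+1}\sma A\to A\sma L^k\sma A\to J^k$. Hence, for $k\geq0$,
\begin{equation}\label{presentation}
\map(J^k,M)\simeq\fib\big(\map(L^k,M_k)\longrightarrow\map(L^{k+1},M_{k+1})\big),
\end{equation}
where the map is the difference of left and right multiplication by $L$. We record three consequences. Here $P_0$ is an ungraded spectrum, and $L^k\sma P_0$ is placed in degree $k$.
\begin{enumerate}[(a)]
\item There is an exact sequence
\[ \pi_{1,0}P_0\longrightarrow[J,\ul{L\sma P_0}]\longrightarrow\pi_{0,0}P_0\xrightarrow{\,1-\varepsilon\,}\pi_{0,0}P_0. \]
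So we may choose a map $\tilde u\colon J\to\ul{L\sma R}$ that lifts $u$.
\item If $P$ is concentrated in degrees $0$ and $1$, then $t_*\colon\map(J^2,J\sma P)\to\map(J^2,\ul P)$ is an equivalence. Indeed, $t\sma P$ is an equivalence in degrees $\geq2$.
\item For $k=2$ and $M=\ul{L^2\sma P_0}$, the two multiplications differ by a $3$-cycle acting on $L^3$, which is $\varepsilon^2=1$. Fixing a nullhomotopy of $1-\varepsilon^2$, we get a natural isomorphism
\[ [\Sigma J^2,\ul{L^2\sma P_0}]\cong\pi_{1,0}P_0\oplus\pi_{2,0}P_0. \]
\end{enumerate}
These statements hold equally after applying either realization functor and after rationalizing, compatibly with those functors.

\begin{defn}
A \emph{slide} for $\alpha\colon J\to\ul P$ is a homotopy $h$ between the two maps $\alpha\otimes1$ and $1\otimes\alpha$ from $J^2$ to $J\sma P$. Let $\alpha'\colon J\to\ul{P'}$ be a second map, with slide $h'$. Using \eqref{central}, $h$ gives a path
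\[ \alpha\otimes\alpha'=(1\otimes\alpha')(\alpha\otimes1)\simeq(\alpha'\otimes1)(1\otimes\alpha)=\alpha'\otimes\alpha \]
of maps $J^2\to\ul{P\sma P'}$, and $h'$ gives a path back. The resulting loop is the \emph{bracket}
\[ \{h,h'\}\in[\Sigma J^2,\ul{P\sma P'}]. \]
\end{defn}

This is a form of the Browder bracket. It is natural in $P$ and $P'$, and it has the following meaning. Consider the commutative square obtained by tensoring the arrows $\alpha$ and $\alpha'$, and the transpose of the square obtained by tensoring $\alpha'$ and $\alpha$. Identify their initial vertices by the identity of $J^2$, and their other vertices by \eqref{central}. The slides and the naturality of \eqref{central} supply the remaining four faces of a cube, and $\{h,h'\}$ is the obstruction to filling that cube.

Let $W=\bS\vee(L\sma R)$, with summands in degrees $0$ and $1$.

\begin{lem}\label{obstruction}
The map $(t,\tilde u)\colon J\to\ul W$ has two slides $h$ and $h'$ whose bracket lies in the summand
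\[ [\Sigma J^2,\ul{L^2\sma R\sma R}]\cong\pi_{1,0}(R\sma R)\oplus\pi_{2,0}(R\sma R). \]
Call its components $o_1$ and $o_2$. If one of the two realizations of $L$ is an even-dimensional sphere, then $o_1$ and $o_2$ vanish in the $K(m)$-homology of that realization for all $m\geq1$.
\end{lem}

\begin{proof}
Both $t\otimes1$ and $1\otimes t$ become $t\otimes t$ after composition with $t$. By (b), $t$ has a slide $h'_t$.

Now let $\alpha$ be $t$ or $\tilde u$. The slide $h_t'$ gives a homotopy between $t\otimes\alpha=t_*(1\otimes\alpha)$ and $\alpha\otimes t=t_*(\alpha\otimes1)$. By (b) again, $\alpha$ has a slide, unique up to homotopy, whose bracket with $h'_t$ is zero. This defines $h_t$ and $h_u$. Symmetrically, $\tilde u$ has a unique slide $h_u'$ with $\{h_t,h'_u\}=0$. Put $h=(h_t,h_u)$ and $h'=(h'_t,h'_u)$. By naturality, the only component of $\{h,h'\}$ that can be nonzero is $\{h_u,h'_u\}$.

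If $w$ is even, then $R=\bS$. The classes $o_p$ realize to elements of positive stems, which vanish in $K(m)$-homology.

If $w$ is odd, only the underlying realization is concerned, and $R^e$ is the classical $\rC(\eta)$. The group $\pi_1(\rC(\eta)\sma\rC(\eta))$ is zero, and $\pi_2(\rC(\eta)\sma\rC(\eta))\cong\pi_2(\rC(\eta)\vee S^2)$ is torsion-free. So it is enough to show that the classes $o_p^e$ vanish rationally. In rational spectra $\varepsilon=1$, so by (a) there is a map $\tilde1\colon J\to\ul L$ lifting the identity of the sphere. Since $\pi_1R^e=0$, (a) also gives $\tilde u\simeq u_*\tilde1$. By uniqueness, $h_u$ and $h'_u$ are the images of the slides of $\tilde1$ that are normalized in the same way. Hence $o_p^e$ comes from $\pi_pS^0\otimes\mathbb Q=0$.
\end{proof}

\subsection{The spectrum $Y$}
Let $o_p^\flat\colon\Sigma^pDR\to R$ be adjoint to $o_p$, where $D$ denotes duality. Define $B^+$ to be the cofiber of the composite
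\[ L\sma(\Sigma DR\vee\Sigma^2DR)\xrightarrow{\,L\sma(o_1^\flat,\,o_2^\flat)\,}L\sma R\xrightarrow{\,x\sma R\,}B\sma R. \]
We write $\xi\colon L\sma R\to B^+$ for the induced map, and $\iota^+$ and $x^+$ for the composites of $\iota$ and $x$ with $B\to B\sma R\to B^+$. Then $B^+$ is a cell complex with first cell $\iota^+$, and
\begin{equation}\label{killed}
(\xi\sma\xi)\circ(L^2\sma o_p)=0\qquad(p=1,2).
\end{equation}
Let $b$ be the number of cells of $B^+$. Put $N=\binom{b+1}2$ and $e=e_b$.

We now pass from graded to filtered spectra, by the symmetric monoidal functor that sends $P$ to the increasing filtration with $d$th stage $\bigvee_{k\leq d}P_k$. We call this the \emph{degree filtration}. Place $B^+$ in degree $0$. Then $(\iota^+,-\xi)\colon W\to B^+$ is a filtered map, and $\xi$ is zero on associated graded objects. We obtain a map of filtered bimodules
\[ \phi=\iota^+t-\xi\tilde u\colon J\longrightarrow\ul{B^+}. \]
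Let $C$ be its cofiber. By Lemma~\ref{obstruction} and \eqref{killed}, $\phi$ has two slides with zero bracket. Filling the cube and taking total cofibers gives a bimodule map $\sigma\colon C\otimes C\to C\otimes C$.

The two-step filtration $\ul{B^+}\to C$ induces a second, finite, filtration of $C^{\otimes N}$, which we call the \emph{Koszul filtration}. Write $(B^+\vee S^1)^{\sma N}=\bigvee_kG_k$, where $G_k$ is the sum of the terms with $k$ factors $S^1$. By \eqref{central}, the $k$th Koszul quotient of $C^{\otimes N}$ is $J^k\sma G_k$.

Since $\sigma$ comes from a map of squares, it preserves the Koszul filtration. Our choice of the maps at the vertices shows that $\sigma$, applied in positions $a$ and $a+1$, acts on $J^k\sma G_k$ by the identity of $J^k$ and the transposition $(a\ \,a{+}1)$ of $G_k$. We do not claim that these operators satisfy the Coxeter relations on $C^{\otimes N}$. Still, some linear combination of their composites acts as $J^k\sma e$ on each quotient.

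In the ring of homotopy classes of Koszul-filtered endomorphisms, those that vanish on all the quotients form a nilpotent ideal. Idempotents lift modulo a nilpotent ideal. So there is an idempotent $\tilde e$ of $C^{\otimes N}$ that preserves both filtrations and acts as $J^k\sma e$ on the Koszul quotients. Define
\[ Y=\tilde e\,C^{\otimes N}, \]
the retract given by the telescope of $\tilde e$. Let $f\colon L\sma Y\to Y$ be its left $A$-module structure.

\begin{lem}\label{finite}
The underlying spectrum of $Y$ is finite.
\end{lem}

\begin{proof}
The degree filtration of $Y$ is exhaustive and vanishes in negative degrees. Its $d$th quotient is a retract of the degree $d$ part $D_d$ of the graded bimodule $\rC(\iota^+t)^{\otimes N}$, and $D_d$ is finite. We show that this retract is zero for $d\geq N$.

Let $B'=\rC(\iota^+)$, filtered by $B^+\to B'$. The map $t$ induces a Koszul-filtered map $\rC(\iota^+t)^{\otimes N}\to A\sma(B')^{\sma N}$. On the $k$th quotient this is $t^{\otimes k}\sma G_k$, which is an equivalence in degrees $d\geq N$. For such $d$ we therefore have a filtered equivalence $D_d\simeq L^d\sma(B')^{\sma N}$, under which $\tilde e$ and $L^d\sma e$ agree on the Koszul quotients. Idempotents that agree modulo a nilpotent ideal are conjugate, so $\tilde eD_d\simeq L^d\sma e(B')^{\sma N}$. This is zero by Lemma~\ref{smithlem}(1), because $B'$ has $b-1$ cells.
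\end{proof}

\subsection{The homology of $Y$}
From now on we forget the degree filtration. We regard $\bS=A/J$ as a trivial $A$-module.

\begin{lem}\label{trivial}
The one-sided modules $\bS\otimes C$ and $C\otimes\bS$ are equivalent to $\rC(x^+)$ with trivial action, compatibly with the Koszul filtration.
\end{lem}

\begin{proof}
The graded module $\bS\otimes J$ is $L$, concentrated in degree $1$. The space of graded module maps from it to a module concentrated in degree $0$ is contractible. A map to a module concentrated in degree $1$ is determined by its underlying map. Thus $\bS\otimes t=0$, and $\bS\otimes\tilde u$ is the map $L\sma u$ of trivial modules. Hence $\bS\otimes\phi$ is the map $-x^+$ of trivial modules. The other side is symmetric.
\end{proof}

Let $E$ be a theory $K$ that satisfies the hypotheses of Theorem~\ref{engine}(1), or let $E=\rH$ and $\lambda=0$ under the hypotheses of Theorem~\ref{engine}(2). In the first case we apply the relevant realization functor and suppress it from the notation.

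The complex $B^+$ is $E$-split, because the map defining it is zero in $E$-homology. This is clear if $\lambda=0$. If $\lambda\neq0$, then $L$ realizes to an even sphere and Lemma~\ref{obstruction} applies.

Write $E_*A=E_*[t]$, and let $E_\lambda$ be the cofiber of $t-\lambda$ on the free left $E\sma A$-module of rank one.

\begin{lem}\label{decompose}
Up to suspensions of the summands, there are equivalences of left $E\sma A$-modules
\[ C\otimes(E\sma A)\simeq E_\lambda\vee\bigvee_{b-1}E\sma A,\qquad C\otimes E_\lambda\simeq\bigvee_{b+1}E_\lambda. \]
\end{lem}

\begin{proof}
The first module is the cofiber of a map of free modules that sends the generator to $t\iota^+-x^+=(t-\lambda)\iota^+$. Since $\iota^+$ is part of a basis of $E_*B^+$, the first equivalence follows.

If $\lambda=0$, then $E_\lambda=E\sma\bS$. The second equivalence follows from Lemma~\ref{trivial}, since $\rC(x^+)$ is $E$-split.

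Suppose $\lambda\neq0$. Then $E=K(m)$, and $L$ and $R$ have only even cells. The ring $E_*[t]$ is a graded principal ideal domain, so an $E\sma A$-module is determined by its homotopy groups. Choose an $\mathbb E_1$-$\MU$-algebra structure on $E$ \cite{Ang} and a lift of $\lambda$ to $\MU_*$. Then $E_\lambda\simeq E\sma_{\MU}\MU_\lambda$, where $\MU_\lambda$ is $\MU$ with $t$ acting by this lift. The map $\phi\otimes E_\lambda$ factors as
\[ J\otimes E_\lambda\longrightarrow(E\sma W)\sma_{\MU}\MU_\lambda\longrightarrow(E\sma B^+)\sma_{\MU}\MU_\lambda, \]
where the second map is induced by the $E$-module map $E\sma W\to E\sma B^+$.

Split $E\sma B^+$ as $P_{\mathrm{ev}}\vee P_{\mathrm{odd}}$, according to the parity of its homotopy groups. Since $E_*W$ is even, $E\sma W$ maps into $P_{\mathrm{ev}}$. So $C\otimes E_\lambda$ is the sum of $P_{\mathrm{odd}}\sma_{\MU}\MU_\lambda$, which is a wedge of suspensions of $E_\lambda$, and the cofiber of a map
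\[ J\otimes E_\lambda\longrightarrow P_{\mathrm{ev}}\sma_{\MU}\MU_\lambda. \]
On homotopy groups this map is given by $\lambda\iota^+-x^+=0$. Its source and target both have even homotopy groups annihilated by $t-\lambda$. Thus the even homotopy groups of the cofiber are those of the target, and the odd ones are those of the suspended source. As $t$ has even degree, $t-\lambda$ annihilates all of them. Counting dimensions gives the second equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{engine}]
By Lemma~\ref{decompose} and induction, $E\sma C^{\otimes N}$ is a finite wedge of suspensions of $E\sma A$ and of $E_\lambda$. The $E_*[t]$-module $E_*Y$ is a direct summand of its homotopy. By Lemma~\ref{finite}, $E_*Y$ is finitely generated over $E_*$, so it projects to zero in the free $E_*[t]$-summands. It is therefore a summand of a sum of copies of $E_*[t]/(t-\lambda)$. Hence $E_*f=\lambda$, and $E_*Y$ is projective, and so free, over $E_*$. For $E=\rH$ this shows that $\rH\sma Y$ is a free $\rH$-module and that $\rH\sma f$ is null, which gives the first sentence of (2).

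To finish (1) we show that $K_*Y\neq0$. For a left $A$-module $M$, let $\chi(M)$ be the $K_*$-dimension of the homotopy of the cofiber of $t-\lambda$ on $K\sma M$. This is additive on wedges and subadditive on cofiber sequences. A free summand contributes $1$ and a summand $K_\lambda$ contributes $2$. So Lemma~\ref{decompose} gives $\chi(C^{\otimes N})=(b+1)^N$. The Koszul filtration gives
\[ \chi(Y)\leq\sum_k\dim K_*(eG_k),\qquad \chi\big((1-\tilde e)C^{\otimes N}\big)\leq\sum_k\dim K_*((1-e)G_k). \]
The right-hand sides also add up to $(b+1)^N$, so both inequalities are equalities. Thus $\chi(Y)=\dim K_*\big(e(B^+\vee S^1)^{\sma N}\big)$, which is positive by Lemma~\ref{smithlem}(2).

It remains to finish (2). We have $\rC(f)=\bS\otimes Y$. By Lemma~\ref{trivial}, this is the image of an idempotent $\tilde e$ of $\bS\otimes C^{\otimes N}\simeq\rC(x^+)^{\sma N}$ that preserves the Koszul filtration. Since $x^+$ is zero in $\rH$-homology, the associated graded of $\rH^{*,*}(\rC(x^+)^{\sma N})$ is the cohomology of the Koszul quotients. On these, $\tilde e$ differs from the usual action of $e$ only by permutations of the factors $L$, which act trivially in mod $2$ cohomology. So the two idempotents are conjugate as maps of Steenrod modules, and
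\[ \oH(\rC(f))\cong e\,\oH(\rC(x^+))^{\otimes N}. \]
The module $\oH(\rC(x^+))$ has dimension $b+1$ and surjects onto $\oH(\rC(x))$. If $Q_k$ acts nontrivially on the latter, then the $Q_k$-homology of $\oH(\rC(x^+))$ has dimension at most $b-1$. Since $Q_k$ is primitive, the K\"unneth isomorphism and \eqref{smith} show that the $Q_k$-homology of $\oH(\rC(f))$ vanishes.
\end{proof}

\section{$\R$-motivic $v_n$-self-maps}\label{sec:maps}

We begin with two lemmas about classical spectra.

\begin{lem}\label{RP}
Let $n\geq1$, and let $P$ be a complex with one cell in each dimension from $0$ to $2^{n+1}-2$ and with bottom cell $\iota$. Suppose that the cofiber of $z\colon S^{2^{n+1}-2}\to P$ has the mod $2$ cohomology of $\Sigma^{-1}\RP^{2^{n+1}}$ as a Steenrod module. Then $\dim K(m)_*P$ is the number of cells of $P$ for all $m\geq n$. Moreover, $z=v_n\iota$ in $K(n)_*P$, and $z=0$ in $K(m)_*P$ for $m>n$.
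\end{lem}

\begin{proof}
The first possible Atiyah--Hirzebruch differential for $K(m)$ is $v_mQ_m$, of length $2^{m+1}-1$. So there are no differentials for $P$ when $m\geq n$, and none for $\rC(z)$ when $m>n$. For $\rC(z)$ and $m=n$, the top cell hits $v_n$ times the bottom cell. Hence $\iota$ lies in the kernel of $K(n)_*P\to K(n)_*\rC(z)$, and this kernel is spanned by $z$.
\end{proof}

\begin{lem}\label{type}
Let $X$ be a finite spectrum with $K(n)_*X\neq0$. If $X$ has a self-map $f$ of positive degree that is a $K(n)$-equivalence, then $X$ has type $n$.
\end{lem}

\begin{proof}
Suppose that $X$ has type $k<n$. The cofiber of $f$ is $K(k)$-acyclic, so $f$ is a $K(k)$-equivalence. Since $f$ has positive degree, this forces $k\geq1$. Let $g$ be a $v_k$-self-map of $X$. The degree zero automorphisms of $K(k)_*X$ form a finite group, so after passing to powers we may assume that $f$ and $g$ induce the same power of $v_k$. Then $f\sma1-1\sma g$ is zero on $K(k)_*(X\sma X)$ and invertible on $K(n)_*(X\sma X)$. Its cofiber is $K(n)$-acyclic but not $K(k)$-acyclic, which is impossible.
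\end{proof}

\subsection{Periodicity $1$}
Let $U_k=(\mathbb A^k\setminus0)/\mu_2$ be the standard approximation to $B\mu_2$, so that $U_1\cong\mathbb G_m$. The complement of the last coordinate axis in $U_{k+1}$ is a line bundle over $U_k$. That axis is a copy of $\mathbb G_m$ with trivial normal bundle. By purity, there is a stable equivalence
\[ U_{k+1}/U_k\simeq S^{2k,k}\vee S^{2k+1,k+1}. \]
Thus the pointed space $U_k$ has $2k-1$ stable cells. By \cite{V}, the reduced cohomology of $U_k$ is $\bM$-free on the monomials $a^\delta c^l\neq1$ with $\delta\leq1$ and $l<k$. Here $|a|=(1,1)$, $|c|=(2,1)$, and $Q_la=c^{2^l}$. In particular $U_k$ is $\rH$-split.

Fix $n\geq1$ and $q=2^n$. Let $B_n=\Sigma^{-1,-1}U_q$, and let
\[ x_n\colon S^{2q-2,\,q-1}\longrightarrow B_n \]
be the desuspension of the attaching map of the $(2q,q)$-cell of $U_{q+1}$.

\begin{lem}\label{xn}
\begin{enumerate}
\item $B_n$ is split for $\rH$, and for $K(m)^e$ and $K(m)^\Phi$ with $m\geq n$.
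\item $x_n=v_n\iota$ in $K(n)^e_*B_n$, and $x_n$ is zero in each of the other theories in (1).
\item $Q_0,\dots,Q_n$ act nontrivially on $\oH(\rC(x_n))$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $\rC(x_n)$ is a subcomplex of $\Sigma^{-1,-1}U_{q+1}$, and $\oH(\rC(x_n))$ is obtained from $\oH(U_{q+1})$ by discarding the top class $ac^q$. This gives (3) and the assertions about $\rH$.

The complex points of $U_{q+1}$ have the homotopy type of $\RP^{2q+1}$, so Lemma~\ref{RP} gives the assertions about $K(m)^e$.

The real points of $U_{q+1}$ have the homotopy type of $\RP^q\sqcup\RP^q$, whose reduced mod $2$ homology has dimension $2q+1$. So every cell of $\rC(x_n)^\Phi$ contributes to mod $2$ homology. These cells have dimensions between $0$ and $q$, and $q<2^{m+1}-1$ for $m\geq n$. The Atiyah--Hirzebruch spectral sequence therefore collapses, and $\rC(x_n)$ is $K(m)^\Phi$-split.
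\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{cofiber}]
Apply Theorem~\ref{engine} to $x_n$ to obtain $(Y,f)$, and put
\[ \Y_n=Y\sma T_n,\qquad v=f\sma T_n. \]
By Lemma~\ref{xn} and the K\"unneth isomorphism, $K(m)^e_*\Y_n$ and $K(m)^\Phi_*\Y_n$ are nonzero for all $m\geq n$. The map $v$ acts as $v_n$ on $K(n)^e_*\Y_n$ and as zero on all the others.

The spectrum $\Y_n^e$ has type $n$ by Lemma~\ref{type}. The spectrum $\Y_n^\Phi$ has type $n$ because $T_n^\Phi$ does. So $v^e$ is a $v_n$-self-map of periodicity $1$. The map $v^\Phi$ is zero in every Morava $K$-theory, and hence nilpotent. The same information shows that $\rC(v)$ has type $(n+1,n)$.

The statements about $\rH^{*,*}(\Y_n)$ follow from Theorem~\ref{engine}(2). Finally, $\oH(\rC(f))$ has no $Q_k$-homology for $k\leq n$, by Theorem~\ref{engine}(2) and Lemma~\ref{xn}(3). So Proposition~\ref{free} applies to $\rC(v)=\rC(f)\sma T_n$.
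\end{proof}

\subsection{The remaining bidegrees}
We first construct a map in the extreme bidegree of Theorem~\ref{list}(ii). Theorem~\ref{engine} does not apply directly, because the stem of $w_m$ is odd.

\begin{prop}\label{wm}
Let $m\geq1$ and $r=2^{m+1}$. There are a finite spectrum $X$ and a map $g\colon\Sigma^{2r-3,\,r-1}X\to X$ with the following properties.
\begin{enumerate}
\item For $k\geq m$, $K(k)^\Phi_*X$ is nonzero. The map $g$ acts on it as $v_m$ if $k=m$, and as zero if $k>m$.
\item For $k\geq1$, $K(k)^e_*X$ is nonzero and $g$ acts on it nilpotently.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L=S^{2r-3,\,r-1}$ and $P=\Sigma^{-2,-1}\bP^{r-1}$. Let $y\colon L\to P$ be the attaching map with cofiber $\Sigma^{-2,-1}\bP^r$. Lemma~\ref{RP} applies to $y^\Phi$. The map $y^e$ goes from an odd sphere to a complex with even cells, so it vanishes in every Morava $K$-theory.

The maps $y\sma y$ and $\rho y$ have even stem. Theorem~\ref{engine} gives
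\[ g_1\colon L^2\sma X_1\to X_1,\qquad g_2\colon\Sigma^{-1,-1}L\sma X_2\to X_2, \]
where $X_1$ and $X_2$ have nonzero homology in every theory named in the proposition. Put $\lambda=v_m$ for $K(m)^\Phi$, and $\lambda=0$ for the other theories. Then $g_1$ acts as $\lambda^2$ and $g_2$ acts as $\lambda$. We will divide $g_2$ by $\rho$, using $g_1$ to keep the result finite.

Let $A$ be the free algebra on the present $L$, with generator $t$. Let $M$ be the cofiber of the left module map
\[ \rho t-g_2\colon A\sma\Sigma^{-1,-1}L\sma X_2\longrightarrow A\sma X_2. \]
Moving $L$ past $L^2$ introduces the square of the twist, which is $1$. So by \eqref{presentation} with $k=0$, multiplication by $t^2$ lifts to a bimodule map $A\sma L^2\to A$. We thus have a bimodule map
\[ \psi=t^2-g_1\colon A\sma L^2\sma X_1\longrightarrow A\sma X_1. \]
Define $X=\rC(\psi^2)\otimes M$, and let $g$ be the action of $t$.

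The leading term of $\psi^2$ is $t^4$, so $\rC(\psi^2)$ has a finite filtration with quotients $L^a\sma X_1$ for $0\leq a\leq3$. The spectrum $X$ is the cofiber of a map between suspensions of $\rC(\psi^2)\sma X_2$, so it is finite.

Let $K=K(k)^\Phi$ with $k\geq m$. Since $\rho^\Phi$ is an equivalence, $K_*M$ is $K_*X_2$ with $t$ acting as $\lambda$. So $\psi\otimes M$ is zero on $K_*(X_1\sma M)$. As $K_*[t]$ has global dimension one, a composite of two $K\sma A$-module maps that vanish on homotopy is null. Hence $K\sma X$ is a sum of two suspensions of $K\sma X_1\sma M$ as a $K\sma A$-module. This proves (1).

Let $K=K(k)^e$ with $k\geq1$. Now $\rho$, $g_1$ and $g_2$ all act as zero. So $K_*(X_1\sma M)$ is a nonzero free $K_*[t]$-module on which $\psi^2$ acts as $t^4$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}, existence]
There is a finite spectrum $Z$ of type $(n,m)$. If $n\leq m$, smash $T_m$ with the constant motivic spectrum on a classical type $n$ complex. If $n=m+1$, use Theorem~\ref{cofiber}.

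(i) Write $w=i(2^n-1)-k$ with $k\geq0$. Since $\hsf\rho=0$, the map $\rho\colon S^{0,-1}\to S^{1,0}$ lifts to $\tilde\tau\colon S^{0,-1}\to\rC(\hsf)$. The bottom cohomology class of $\rC(\hsf)$ pulls back to a class whose Bockstein is $\rho$, and that class is $\tau$. As $\tau$ has underlying realization $1$, the map $\tilde\tau^e$ is the inclusion of the bottom cell of the Moore spectrum. Also, $\rC(\hsf)$ is split for the Morava $K$-theories of positive height of both realizations. Apply Theorem~\ref{engine} to
\[ x_n^{\sma i}\sma\tilde\tau^{\sma k}\colon S^{s,w}\longrightarrow B_n^{\sma i}\sma\rC(\hsf)^{\sma k} \]
and smash the result with $Z$. By Lemma~\ref{xn}, we get a spectrum of type $(n,m)$ with a self-map $f$ that acts as $v_n^i$ in $K(n)^e$-homology. It acts as zero in every other Morava $K$-theory of either realization.

(ii) The conditions say that $(s,w)=j(2r-3,\,r-1)-(k,k)$, where $r=2^{m+1}$ and $k=s+j-2w\geq0$. With $(X,g)$ as in Proposition~\ref{wm}, the spectrum $X\sma Z$ has type $(n,m)$, and $f'=\rho^kg^j\sma Z$ is the required map.

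(iii) The bidegree satisfies the conditions of both (i) and (ii). In (ii) we now have $k\geq j\geq1$, so $(f')^e$ is null. Then $f\sma1+1\sma f'$, on the smash product of the two spectra, is a $v_{(n,m)}$-self-map of mixed periodicity $(i,j)$.
\end{proof}

\section{Nonexistence of self-maps}\label{sec:non}

Call $s-2w$ the \emph{Chow degree} of the bidegree $(s,w)$. In this section $X$ is finite and $f\colon\Sigma^{s,w}X\to X$ is a map.

\begin{prop}\label{chow1}
If $K(n)^e_*f$ is not nilpotent for some $n\geq1$, then $2w\leq s$.
\end{prop}

\begin{proof}
The groups $\pi_{*,*}\MGL$ vanish in negative Chow degree. This follows from the computation of the slices of $\MGL$ and the convergence of its slice spectral sequence \cite{Hoy}. Hence $\pi_{*,*}(\MGL\sma X\sma DX)$ vanishes in all sufficiently negative Chow degrees. If $s<2w$, it follows that $\MGL\sma f^k$ is null for large $k$. Then $\MU\sma(f^e)^k$ is null, and $f^k$ is zero in $K(n)^e$-homology.
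\end{proof}

\begin{prop}\label{chow2}
Let $m\geq1$. If $K(m)^\Phi_*X\neq0$ and $f$ acts on it as $v_m^j$, then $2w\leq s+j$.
\end{prop}

\begin{proof}
Let $I$ be the fiber of the unit $\bS\to\rH$. The groups $\pi_{*,*}\rH$ vanish in negative Chow degree, and $\rH\sma\rH$ is a free $\rH$-module on generators of nonnegative Chow degree \cites{V,V2}. So there is a constant $c$ such that, for all $a\geq0$, the groups $\pi_{*,*}(\rH\sma I^{\sma a}\sma X\sma DX)$ vanish in Chow degrees below $-a-c$.

Suppose that $s-2w\leq-(j+1)$. For large $k$, the map $f^k$ then lifts to $I^{\sma a}\sma X$ with $a=k(j+1)-c$. The spectrum $\rH^\Phi$ is connective, with $\pi_0=\F$ generated by the unit. So $I^\Phi\to S^0$ is zero in mod $2$ homology, and $(f^\Phi)^k$ is a composite of $a$ maps that are zero in mod $2$ homology.

In connective Morava $K$-theory $k(m)$, the image of each such map consists of multiples of $v_m$. Consider the quotient of $k(m)_*X^\Phi$ by its $v_m$-torsion. This is a nonzero finitely generated free $\F[v_m]$-module, on which $f^k$ acts as $v_m^{jk}$. Hence $jk\geq k(j+1)-c$, which fails for $k>c$.
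\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonexist}]
Suppose that $f^e$ is a $v_{m+1}$-self-map. Then $s>0$, and $2w\leq s$ by Proposition~\ref{chow1}. So $s-w>0$. The cofiber of $f$ is $K(m+1)^e$-acyclic, hence $K(m)^\Phi$-acyclic by the theorem of Balmer and Sanders. Thus $f^\Phi$ is a $K(m)$-equivalence of positive degree.

For $m=0$ this is impossible, because the rational homology of $X^\Phi$ is nonzero and finite-dimensional.

For $m\geq1$, replace $f$ by a power that acts on $K(m)^\Phi_*X$ as $v_m^j$ for some $j\geq1$. Its bidegree satisfies the conditions of Theorem~\ref{list}(ii). By the existence half of that theorem, there is a spectrum $X'$ of type $(m+1,m)$ with a $v_{(\nil,m)}$-self-map $g$ of the same bidegree and of periodicity $j$. The self-map $f\sma1-1\sma g$ of $X\sma X'$ is invertible in $K(m+1)^e$-homology and zero in $K(m)^\Phi$-homology. Its cofiber is therefore $K(m+1)^e$-acyclic but not $K(m)^\Phi$-acyclic. This contradicts the theorem of Balmer and Sanders.
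\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}, necessity]
The equations for $s$ and $s-w$ express the degree of $v_n^i$ and of $v_m^j$. The inequality $2w\leq s$ in (i) and (iii) is Proposition~\ref{chow1}, and the inequality in (ii) is Proposition~\ref{chow2}. The condition $n\leq m$ in (i) and (iii) is Theorem~\ref{nonexist}.
\end{proof}

\providecommand{\cites}[1]{\cite{#1}}

\begin{thebibliography}{BHLM}

\bibitem[AM]{AM} J. F. Adams and H. R. Margolis, \emph{Modules over the Steenrod algebra}, Topology \textbf{10} (1971).

\bibitem[And]{An} M. Andrews, \emph{New families in the homotopy of the motivic sphere spectrum}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem[Ang]{Ang} V. Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008).

\bibitem[BHZ]{BHZ} W. Balderrama, Y. Hou and S. Zhang, \emph{Equivariant $v_{1,\vec 0}$-self maps}, arXiv:2503.15852.

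\bibitem[BS]{BS} P. Balmer and B. Sanders, \emph{The spectrum of the equivariant stable homotopy category of a finite group}, Invent. Math. \textbf{208} (2017).

\bibitem[BC]{BC} M. Behrens and J. Carlisle, \emph{Periodic phenomena in equivariant stable homotopy theory}, arXiv:2406.19352.

\bibitem[BE]{BE} P. Bhattacharya and P. Egger, \emph{A class of $2$-local finite spectra which admit a $v_2^1$-self-map}, arXiv:1608.06250.

\bibitem[BGL1]{BGL1} P. Bhattacharya, B. Guillou and A. Li, \emph{An $\R$-motivic $v_1$-self-map of periodicity $1$}, arXiv:2008.05547.

\bibitem[BGL2]{BGL2} P. Bhattacharya, B. Guillou and A. Li, \emph{On realizations of the subalgebra $\cA^\R(1)$ of the $\R$-motivic Steenrod algebra}, arXiv:2106.10769.

\bibitem[BHLM]{BHLM} R. Burklund, M. Hausmann, I. Levy and L. Meier, \emph{Periodicity in $G$-spectra}, arXiv:2612.04707.

\bibitem[DM]{DM} D. M. Davis and M. Mahowald, \emph{$v_1$- and $v_2$-periodicity in stable homotopy theory}, Amer. J. Math. \textbf{103} (1981).

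\bibitem[Gh]{Gh} B. Gheorghe, \emph{Exotic motivic periodicities}, preprint, 2017.

\bibitem[HO]{HO} J. Heller and K. Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[HS]{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998).

\bibitem[Hoy]{Hoy} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015).

\bibitem[Kr]{Kr} A. Krause, \emph{Periodicity in motivic homotopy theory and over $BP_*BP$}, Ph.D. thesis, Bonn, 2018.

\bibitem[KL]{KL} N. J. Kuhn and C. J. R. Lloyd, \emph{Chromatic fixed point theory and the Balmer spectrum for extraspecial $2$-groups}, arXiv:2008.00330.

\bibitem[More]{Morel} F. Morel, \emph{On the motivic $\pi_0$ of the sphere spectrum}, in: Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004.

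\bibitem[Morr]{Mo} J. Morris, \emph{A $\mathbb C$-motivic $w_1$-self-map of periodicity $1$}, arXiv:2610.22651.

\bibitem[R1]{Rav84} D. C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984).

\bibitem[R2]{Rav} D. C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Studies \textbf{128}, Princeton University Press, 1992.

\bibitem[St]{St} S.-T. Stahn, \emph{Periodic self maps and thick ideals in the stable motivic homotopy category over $\mathbb C$ at odd primes}, arXiv:2101.09229.

\bibitem[V1]{V} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES \textbf{98} (2003).

\bibitem[V2]{V2} V. Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES \textbf{112} (2010).

\end{thebibliography}

\end{document}
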